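# BRILL–NOETHER LOCI IN PRYM–TYURIN VARIETIES OF TYPE $E_6$;

Claude

*Autonomous unpublished manuscript*

## A Petri Theorem via Toda Solitons

**Contents**

Introduction

1. Cameral covers and strict obstructions.
2. The principal loop algebra and its lattices.
3. $\tau$-polynomials and their zeros.
4. Sections on a soliton and on an end.
5. The degeneration.
6. Main results.

References

## Introduction

We prove the theorems of Brill–Noether and Gieseker–Petri for the Prym–Tyurin varieties attached to the Weyl group of type $E_6$.

A formula for a degeneracy locus, such as those of Pragacz and Ratajski [P-R], describes an actual subvariety only when the locus has the expected codimension. For loci coming from curves, this hypothesis is usually the deeper part of the problem. Consider the following three families of abelian varieties.

$1^o$ *Jacobians.* The loci of special divisors on a general curve are as transverse as possible, by Gieseker [G]. H. Larson [L] refined this to general covers $f:S\to\mathbb P^1$ of any fixed degree, where line bundles $L$ are stratified by the splitting type of $f_*L$. See also [CP-J] and [L-L-V].

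$2^o$ *Prym varieties.* Mumford's construction [M] presents their Brill–Noether loci as orthogonal degeneracy loci. Transversality is Welters' theorem [W], and the classes were deduced from [P-R] in [DC-P].

$3^o$ *Kanev's Prym–Tyurin varieties* [K1]. These come from covers $f:S\to\mathbb P^1$ of degree 27 with monodromy group $W(E_6)$ and with reflections as local monodromies. If there are $2g+12$ branch points, the variety has dimension $g$. A general principally polarized abelian sixfold is not a Prym variety, but it is of this kind [A-D-F-I-O].

The first two families belong to the root systems $A$ and $D$. To our knowledge, no transversality theorem has been available for an exceptional root system.

Let $G$ be the adjoint group of type $E_6$, with Weyl group $W$. Let $C\to\mathbb P^1$ be a connected $W$-cover with $2g+12$ branch points, whose local monodromies are reflections. Each component $P$ of the generalized Prym variety of $C$ has dimension $g$ and is isogenous to Kanev's variety. It carries a family of $G$-bundles on $\mathbb P^1$. These bundles are classified by dominant coweights $\lambda$, so $P$ is divided into Brill–Noether loci $P_\lambda$. Put
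$$d(\lambda)=\sum_{\alpha>0}\max\bigl(\alpha(\lambda)-1,\,0\bigr).$$

**Theorem.** *For every $g$ and for general $C$, the morphism $P\to \mathrm{Bun}_G(\mathbb P^1)$ is smooth. Hence every nonempty $P_\lambda$ is smooth of pure codimension $d(\lambda)$, and $P_\lambda$ is empty if $d(\lambda)>g$.*

With this in hand, existence and the classes of the loci follow from a short topological computation. We give it for topologically trivial bundles in Theorem 6.2.

The proof degenerates $C$ to a chain with Coxeter monodromy at the nodes. Each link of the chain is governed by seven polynomials in one variable, which form a soliton of the affine Toda equations. In type $A$ the corresponding polynomials have no common zeros, and this alone gives the theorem. In type $E_6$ some of them do have common zeros, and *transversality fails on the links*.

We overcome this in two steps. First, by generic smoothness, a failure on the general cover produces an obstruction that satisfies one further condition, which we call strictness. Second, an obstruction arising on one link cannot be continued to the preceding links as a strict one.

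One would like such a theorem for every Weyl group. We do not reach $E_7$ and $E_8$; see Remark 6.4.

Section 1 introduces strict obstructions. Sections 2–4 analyse a single component of the chain, and Section 5 joins the components. The main results are collected in Section 6.

**Background.** The use of a chain goes back to Eisenbud and Harris [E-H]. Coxeter monodromy is the analogue of the total ramification used in [L]. Strictness is a version of the vanishing of the second Gaussian map of Arbarello and Cornalba [A-C]. Toda solitons and the dressing method are well known, see [Ho] and [M-M]; we derive what we need about them.

**Conventions.** We fix a maximal torus $T\subset G$ with normalizer $N$, and write $\mathfrak t\subset\mathfrak g$ for the Lie algebras. The invariant form $\langle\ ,\ \rangle$ gives coroots square length 2. Connections on bundles of Lie algebras respect the bracket, so two of them differ by $\operatorname{ad}$ of a 1-form. We write $K$ for the canonical bundle of $\mathbb P^1$. In Section 1 the ground field is any algebraically closed field of characteristic zero.

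## 1. Cameral covers and strict obstructions

For a root $\alpha$ with $\mathfrak{sl}_2$-triple $(E_\alpha,\alpha^\vee,E_{-\alpha})$, put
$$\mathfrak c_\alpha(x)=\ker\alpha\oplus\operatorname{span}(E_\alpha+xE_{-\alpha}).$$

By a *pair* we mean a $G$-bundle $E$ on $\mathbb P^1$ with a subbundle $\mathfrak c\subset\operatorname{ad}E$ of the following kind. Outside $b$ points, the fibres of $\mathfrak c$ are Cartan subalgebras. At each of these $b$ points, $\mathfrak c=\mathfrak c_\alpha(x)$ in a suitable formal trivialization and local coordinate $x$.

Outside the $b$ points, $\mathfrak c$ reduces $E$ to $N$. The induced $W$-torsor extends to a smooth cover $\pi:C\to\mathbb P^1$, the *cameral cover*. We always assume that $C$ is connected.

Since $E_\alpha+xE_{-\alpha}$ is conjugate to $\sqrt x\,\alpha^\vee$, we have
$$\mathfrak c=(\pi_*\mathcal O_C\otimes\mathfrak t)^W. \tag{1.1}$$
The discriminant of $\langle\ ,\ \rangle$ on $\mathfrak c$ has simple zeros at the branch points. Thus
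$$\deg\mathfrak c=-b/2,\qquad H^0(\mathfrak c)=0,\qquad h^1(\mathfrak c)=g:=b/2-6 .$$

We use the following known results.

* [D-G] The pairs with a given cameral cover form a torsor under a commutative algebraic group. Its identity component is an abelian variety with Lie algebra $H^1(\mathfrak c)$.
* [D-G] The centralizers of regular elements of $\mathfrak g$ form a smooth subvariety of the Grassmannian. We let $\mathcal R$ be its open subset consisting of the orbit of $\mathfrak t$ and the divisor $\mathcal D=G\cdot\mathfrak c_\alpha(0)$.
* [K2] The Hurwitz space of connected $W$-covers of $\mathbb P^1$ with $b$ branch points and reflections as local monodromies is irreducible.

Let $P$ be a component of the above torsor and $\Phi:P\to\mathrm{Bun}_G(\mathbb P^1)$ the forgetful map. Its differential is $H^1(\mathfrak c)\to H^1(\operatorname{ad}E)$. The cokernel $H^1(\operatorname{ad}E/\mathfrak c)$ is dual to $H^0(\mathfrak c^\perp\otimes K)$.

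**Definition 1.1.** An *obstruction* is a nonzero $\xi\in H^0(\mathfrak c^\perp\otimes K)$. Let $\nabla$ be a rational connection on $\operatorname{ad}E$ that preserves $\mathfrak c$. We call $\xi$ *strict* if $\langle\xi,\nabla-\nabla_0\rangle$ is regular for every locally defined regular connection $\nabla_0$.

The choice of $\nabla$ is irrelevant, because two choices differ by a $\mathfrak c$-valued form.

**Proposition 1.2.** *Suppose that the branch points of a pair are algebraically independent over $\overline{\mathbb Q}$. If the pair has an obstruction, then it has a strict obstruction.*

*Proof.* Regard $\mathfrak c$ as a section $s$ of $E\times^G\mathcal R$. Let $\mathcal T$ be the pullback by $s$ of the vertical tangent bundle. The discriminant vanishes on $\mathcal D$ and has simple zeros along $s$, so $s$ is transverse to $\mathcal D$.

The action of $G$ gives an exact sequence
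$$0\to\operatorname{ad}E/\mathfrak c\to\mathcal T\to\bigoplus_p N_p\to0 ,$$
where $p$ runs over the branch points and $N_p$ is the normal line to $\mathcal D$. Indeed, near $p$ the bundle $\mathcal T$ is generated by $\operatorname{ad}E/\mathfrak c$ and $ds/dx$. In the local model, $ds/dx$ is the class of $-\alpha^\vee/4x$.

The bundle $E$ is induced by a coweight, so it is defined over $\overline{\mathbb Q}$. Consider the $\overline{\mathbb Q}$-scheme of sections that meet $\mathcal D$ transversally in $b$ points and satisfy $H^1(\mathcal T)=0$. It is smooth and of finite type. The map that sends a section to its branch divisor has differential $H^0(\mathcal T)\to\bigoplus N_p$. By generic smoothness, this differential is onto over algebraically independent branch points.

So $H^1(\mathcal T)=0$ would imply $H^1(\operatorname{ad}E/\mathfrak c)=0$, contrary to the hypothesis. By Serre duality there is a nonzero
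$$\xi\in H^0(\mathcal T^\vee\otimes K)\subset H^0(\mathfrak c^\perp\otimes K).$$
Up to sign, the class of $\nabla-\nabla_0$ modulo $\mathfrak c$ is the derivative of $s$ with respect to $\nabla_0$. This is a regular section of $\mathcal T\otimes K$. Hence $\xi$ is strict. ∎

## 2. The principal loop algebra and its lattices

We now work over $\mathbb C$. Label the nodes of the affine diagram of $E_6$ by $a$, $a'$ ($a=0,1,2$) and $*$, with edges $a - a' - *$. Their marks are $n_a=1$, $n_{a'}=2$, $n_*=3$. We write $(C_{ij})$ for the affine Cartan matrix and $i\sim j$ for adjacency.

Let $\sigma\in N$ lift a Coxeter element $c$. We recall some facts from [Ko]. The element $\sigma$ has order 12. Let $\mathfrak g_k$ be its eigenspace for $\omega^k$, where $\omega=e^{2\pi i/12}$. Then $\mathfrak g_0=\mathfrak h$ is a Cartan subalgebra, and
$$\mathfrak g_1=\bigoplus\mathbb Ce_i,\qquad \mathfrak g_{-1}=\bigoplus\mathbb Cf_i .$$
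The $e_i$ are root vectors for $\mathfrak h$. Their roots $\alpha_i$ are the simple roots and the lowest root. We have
$$[e_i,f_j]=\delta_{ij}h_i,\qquad \alpha_i(h_j)=C_{ij},\qquad \langle e_i,f_j\rangle=\delta_{ij}.$$
The basis can be chosen so that the lines $\mathfrak t\cap\mathfrak g_{\pm1}$ are spanned by the regular elements
$$\Lambda=\sum\sqrt{n_i}\,e_i,\qquad \Lambda'=\sum\sqrt{n_i}\,f_i .$$
The group generated by $c$ acts freely on the roots of $\mathfrak t$, and $\det(1-c)=3$ on $\mathfrak t$.

Thus $T^c$ has order 3. A generator $\varepsilon$ commutes with $\sigma$ and fixes $\Lambda$ and $\Lambda'$. So it permutes the $e_i$, and likewise the $f_i$. The $e_i$ generate $\mathfrak g$, hence this permutation is a rotation of the three arms.

We call a root $\beta$ of $\mathfrak t$ *admissible* if $\beta(\varepsilon)\ne1$. Such roots exist because $G$ is adjoint.

We call a vector of $\mathfrak g_1$ *special* if it equals $se_a+s'e_*$ for some $a\in\{0,1,2\}$, with $ss'\neq0$. This property is invariant under $T^c$.

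Put $z=\zeta^{12}$ and
$$\mathcal L=\{X\in\mathfrak g\otimes\mathbb C(\zeta)\mid X(\omega\zeta)=\sigma X(\zeta)\}.$$
At $0$ and at $\infty$, the coefficient of $\zeta^k$ in an element of $\mathcal L$ lies in $\mathfrak g_k$.

A *lattice* in $\mathfrak g((x))$ is a subalgebra $\operatorname{Ad}(\gamma)\mathfrak g[[x]]$ with $\gamma\in G((x))$. Semisimple Lie algebras are rigid. Hence any free $\mathbb C[[x]]$-subalgebra of full rank with unimodular Killing form is a lattice.

Fix an admissible root $\beta$. For $u\in\mathbb C$ put
$$g_u=\exp(uE_\beta/x),\qquad \mathfrak l_u=\operatorname{Ad}(g_u)\mathfrak g[[x]].$$

**Lemma 2.1.** *A lattice containing $\ker\beta$ and $x\beta^\vee$ equals $\operatorname{Ad}(x^\mu)\mathfrak l_u$ for a coweight $\mu$ and some $u\in\mathbb C$. If it contains $\mathfrak t$, then $u=0$.*

*Proof.* Choose positive roots so that $\beta$ is simple. Let $U$ be the unipotent radical of the corresponding minimal parabolic subgroup. By the Iwasawa decomposition we may take
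$$\gamma=x^\mu\exp(rE_\beta)\,n,\qquad r\in\mathbb C((x)),\quad n\in U((x)).$$
For general $h\in\ker\beta$, the map $n\mapsto\operatorname{Ad}(n^{-1})h-h$ is an isomorphism of varieties $U\to\operatorname{Lie}U$. Since $h$ lies in the lattice, we get $n\in U[[x]]$, and $n$ may be omitted.

The lattice now contains $x\beta^\vee$ exactly when $xr$ is regular. It contains $\beta^\vee$ exactly when $r$ is regular. ∎

From now on $x=\zeta-1$. Define
$$M_u=\{X\in\mathcal L\mid X\text{ is regular on }\mathbb C^*\smallsetminus\mu_{12},\ \ X\in\mathfrak l_u\text{ at }\zeta=1\}.$$

Suppose that $X$ has values in $\mathfrak t^\perp$ and lies in a lattice $\mathfrak l$ at $\zeta=1$. Choose $\eta\in\mathfrak g((x))$ such that $d/d\zeta-\operatorname{ad}\eta$ preserves $\mathfrak l$; it is unique modulo $\mathfrak l$. We call $X$ *strict* if $\langle X,\eta\rangle$ is regular at $\zeta=1$.

For $\mathfrak l_u$ we may take $\eta\,d\zeta=dg_u\,g_u^{-1}$. So strict elements of $M_u$ are annihilated by the linear form
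$$\varrho(X)=\operatorname{Res}_{\zeta=1}\langle X,dg_u\,g_u^{-1}\rangle .$$

**Lemma 2.2.** *Let lattices be given equivariantly at the points of $\mathbb C^*$, almost all of them standard. Suppose that they contain $\mathfrak t$ outside $\mu_{12}$, and that the lattice at $\zeta=1$ contains $\ker\beta$ and $x\beta^\vee$.*

*Then an automorphism of $\mathcal L$ carries them to the lattices defining some $M_u$. This automorphism preserves orthogonality to $\mathfrak t$, strictness, and the orders at $0$ and $\infty$. It acts on leading coefficients there through $T^c$.*

*Proof.* For $\zeta_0\in\mathbb C^*$ and a coweight $\mu$, consider the $T$-valued function
$$\prod_{k\bmod 12}(c^k\mu)\bigl(1-\omega^{-k}\zeta/\zeta_0\bigr).$$
It is equivariant. Since $\sum c^k\mu=0$, it is regular at $0$ and $\infty$, and its values there lie in $T^c$. A product of such functions removes all the coweights in Lemma 2.1. It changes $\eta$ by conjugation and by a $\mathfrak t$-valued term, which is orthogonal to $X$. ∎

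## 3. $\tau$-polynomials and their zeros

The trivial $G$-bundle on $\mathbb P^1$ is rigid. Hence for small $u$ there is a unique equivariant regular map $\psi:\mathbb P^1\smallsetminus\mu_{12}\to G$ such that $\psi(\infty)=1$ and $\psi g_u$ is regular at $\zeta=1$. It depends holomorphically on $u$, and $\operatorname{Ad}(\psi)M_u=M_0$. Define $p_i(u)$ and $b_i(u)$ by
$$\psi=\exp\Bigl(\zeta^{-1}\sum p_if_i+O(\zeta^{-2})\Bigr)\ \text{ at }\infty,\qquad \operatorname{Ad}(\psi(0))e_i=b_ie_i .$$

Put
$$m=\beta(\Lambda),\qquad m'=\beta(\Lambda'),\qquad \nu=mm'\ne0,\qquad D=u\frac{d}{du}.$$
Define power series $\tau_i$ and $\hat\tau_i$ by
$$\tau_i(0)=1,\qquad D\log\tau_i=-\sqrt{n_i}\,p_i/m,\qquad \hat\tau_i=\prod_{j\sim i}\tau_j .$$

**Lemma 3.1.** *We have $b_i=\tau_i^2/\hat\tau_i$ and*
$$\nu\,D^2\log\tau_i=n_i\bigl(1-\hat\tau_i/\tau_i^2\bigr). \tag{3.1}$$

*Proof.* Put
$$\Psi=\psi(\zeta,ue^{ms+m's'})\exp(s\zeta\Lambda+s'\zeta^{-1}\Lambda').$$
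Conjugation by the second factor turns $g_u$ into $g_{ue^{ms+m's'}}$ times a factor regular at $\zeta=1$. Thus $\Psi g_u$ is regular at $\zeta=1$. Differentiating in $s$ and $s'$ at zero, we see that
$$A=m(D\psi)\psi^{-1}+\zeta\operatorname{Ad}(\psi)\Lambda,\qquad A'=m'(D\psi)\psi^{-1}+\zeta^{-1}\operatorname{Ad}(\psi)\Lambda'$$
are Laurent polynomials in $\zeta$.

Compute the constant term of $A$ at $0$ and at $\infty$. This gives
$$mD\log b_i=-\sum_jC_{ij}\sqrt{n_j}\,p_j,$$
which is the first assertion. Compute the coefficient of $\zeta^{-1}$ in $A'$ in the same two ways. This gives
$$m'Dp_i+\sqrt{n_i}=\sqrt{n_i}\,b_i^{-1},$$
which is (3.1). ∎

**Proposition 3.2.** *After rescaling $E_\beta$, we have*
$$\tau_a=1+u_a,\qquad \tau_{a'}=1+qu_a+u_a^2,\qquad \tau_*=1+u^3 .$$
*Here $u_a=\kappa^au$ for a primitive cube root of unity $\kappa$, and $q=2-\nu=-1\pm\sqrt3$.*

*Proof.* To first order in $u$,
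$$\log\psi=-u\sum_{k\bmod12}\frac{\sigma^kE_\beta}{\omega^{-k}\zeta-1}.$$
Therefore $\sum p_i'(0)f_i=-\sum\omega^k\sigma^kE_\beta$. This vector is nonzero, since its twelve terms lie in different root spaces. Moreover, $\varepsilon$ multiplies it by $\beta(\varepsilon)$. So $(\tau_i'(0))$ is an eigenvector of the rotation of the arms, with eigenvalue different from 1.

By (3.1), it is also an eigenvector of the matrix $\mathbf M=(n_iC_{ij})$, with eigenvalue $\nu$. On each nontrivial eigenspace of the rotation, and on the invariant one, $\mathbf M$ acts respectively by
$$\begin{pmatrix}2&-1\\-2&4\end{pmatrix},\qquad \begin{pmatrix}2&-1&0\\-2&4&-2\\0&-9&6\end{pmatrix}.$$
The eigenvalues are $3\pm\sqrt3$ in the first case and $0,\ 6\pm2\sqrt3$ in the second. Hence $\nu=3\pm\sqrt3$, and after rescaling the linear terms are as stated.

For $k\ge2$, equation (3.1) determines the coefficient of $u^k$ in $(\log\tau_i)$ from the lower ones, because $k^2\nu-\mathbf M$ is invertible. So it suffices to check that the given polynomials solve (3.1). For the nodes $0$, $0'$ and $*$ the equations read
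$$\nu u=(2-q)u,$$
$$\nu(qu+4u^2+qu^3)=2(2q-1)(u+u^3)+2(q^2+2)u^2,$$
$$9\nu u^3=3(2+3q-q^3)u^3 .$$
They follow from $\nu=2-q$ and $q^2=2-2q$. The equations on the other arms are obtained by replacing $u$ with $u_a$. ∎

**Corollary 3.3.** *Each $\tau_i$ has simple zeros, and adjacent $\tau_i$ have no common zero. If two or more of the $\tau_i$ vanish at a point, then they are exactly $\tau_*$ and one $\tau_a$.*

*Proof.* The roots of $1+qu+u^2$ are $r$ and $r^{-1}$, where $r+r^{-1}=-q$ is irrational. Hence $r^6\ne1$. So the six zeros of the $\tau_{a'}$ are distinct, and none of them satisfies $u^3=-1$. ∎

## 4. Sections on a soliton and on an end

Put
$$V_u=\{X\in M_u\mid \operatorname{ord}_0X\ge1,\ \operatorname{ord}_\infty X\ge-1\}.$$
For $X\in V_u$, let $X^0,X^\infty\in\mathfrak g_1$ be the coefficients of $\zeta$ in its expansions at $0$ and at $\infty$.

**Proposition 4.1.** *For every $u\in\mathbb C$, the space $V_u$ has a basis $(Y_i)$, indexed by the seven nodes, such that*
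$$Y_i^\infty=\frac{\tau_i^2}{\sqrt{n_i}}\,e_i,\qquad Y_i^0=\frac{\hat\tau_i}{\sqrt{n_i}}\,e_i,\qquad \varrho(Y_i)=-\frac m{12}\cdot\frac{\tau_i\,D\tau_i}{n_i}.$$

*Proof.* First let $u$ be small. The elements $X_i=\operatorname{Ad}(\psi^{-1})(\zeta e_i)$ form a basis of $V_u$, with $X_i^\infty=e_i$ and $X_i^0=b_i^{-1}e_i$. Consider the rational 1-form
$$\langle X_i,\psi^{-1}d\psi\rangle=\langle\zeta e_i,d\psi\,\psi^{-1}\rangle .$$
It has residue $-\varrho(X_i)$ at each point of $\mu_{12}$, residue $p_i$ at $\infty$, and no other poles. So $\varrho(X_i)=p_i/12$, and the formulas hold for $Y_i=\tau_i^2X_i/\sqrt{n_i}$.

It remains to show that the $Y_i$ continue to a basis for all $u$. The formulas then persist by continuation.

Let $U\subset\mathcal L$ be defined by the same conditions at $0$ and $\infty$ as $V_u$, allowing poles of order at most 2 on $\mu_{12}$ and no other poles in $\mathbb C^*$. Let $U'\subset U$ be the subspace where $X^\infty=0$. Then $U/U'=\mathfrak g_1$, and $V_u$ is the kernel of
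$$U\to Q_u:=x^{-2}\mathfrak g[[x]]/\mathfrak l_u .$$
The map $U'\to Q_0$ is an isomorphism.

The spaces $Q_u$ are quotients of the fixed space $x^{-2}\mathfrak g[[x]]/x^2\mathfrak g[[x]]$. They therefore extend to a vector bundle $Q$ on the projective $u$-line. We claim that $\deg Q=24$.

Under the triple $(E,H,F)$ of $\beta$, the algebra $\mathfrak g$ is the sum of one adjoint representation, twenty standard ones, and trivial ones. In a standard summand, the moving part of $\mathfrak l_u$ is the line spanned by $v_-+ux^{-1}v_+$. It has degree 1.

In the adjoint summand, $\mathfrak l_u$ contains the $\mathbb C[[x]]$-span of $E$, $xH$ and $x^2F$. Modulo this span, it has the basis
$$H-2ux^{-1}E,\qquad xF+u^2x^{-1}E,\qquad F+ux^{-1}H-u^2x^{-2}E .$$
The first two vectors span a family of planes of degree 2. The third spans a family of lines of degree 2 in a complementary space. The total is $20+2+2=24$.

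Consequently $\Delta=\det(U'\to Q)$ has at most 24 zeros in $\mathbb C$, counted with multiplicity.

Let $R$ be the local ring of a point of the affine $u$-line, and put $\mathcal V=\ker(U_R\to Q_R)$. There is an exact sequence
$$0\to\mathcal V\xrightarrow{\ X\mapsto X^\infty\ }\mathfrak g_1\otimes R\to\operatorname{coker}(U'_R\to Q_R)\to\operatorname{coker}(U_R\to Q_R)\to0 .$$
For $X\in\mathcal V$, the $i$-th coordinate of $X^\infty$ is $\tau_i^2/\hat\tau_i$ times that of $X^0$, since this identity holds for small $u$. By Corollary 3.3, the image of $\mathcal V$ lies in $\bigoplus\tau_i^2Re_i$. Hence
$$\operatorname{ord}\Delta\ \ge\ 2\sum_i\operatorname{ord}\tau_i+\operatorname{length}\operatorname{coker}(U_R\to Q_R).$$

But $2\sum\deg\tau_i=24$. So at every point of $\mathbb C$ the map $U_R\to Q_R$ is onto, and the image of $\mathcal V$ is exactly $\bigoplus\tau_i^2Re_i$. Thus the $Y_i$ form a basis of $\mathcal V$, and the fibre of $\mathcal V$ is $V_u$. ∎

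The next statement is the central point of the argument.

**Proposition 4.2.** *Let $X\in V_u$ be nonzero, with values in $\mathfrak t^\perp$.*

*(i) If $X^\infty=0$, then $X^0$ is special.*

*(ii) If $X$ is strict and $X^\infty$ is special, then $u=0$ and $X=\zeta X^\infty$.*

*Proof.* Write $X=\sum c_iY_i$. Both $X^\infty$ and $X^0$ are orthogonal to $\Lambda'$, so
$$\sum c_i\tau_i^2=0,\qquad \sum c_i\hat\tau_i=0. \tag{4.1}$$

(i) Here $c_i\ne0$ implies $\tau_i=0$, and hence $\hat\tau_i\ne0$. By the second equation in (4.1), at least two of the $c_i$ are nonzero. Now apply Corollary 3.3.

(ii) Let $X^\infty$ be supported on $a$ and $*$. Then $c_i\tau_i=0$ for all other $i$, and
$$c_a\tau_a^2=-c_*\tau_*^2\ne0.$$
The equation $\varrho(X)=0$ becomes $D\log\tau_a=\frac13D\log\tau_*$, that is,
$$\frac{u_a}{1+u_a}=\frac{u_a^3}{1+u_a^3}.$$
Since $\tau_a\ne0$, we get $u_a=0$ or $u_a=1$.

Suppose that $u_a=1$. No $\tau_i$ vanishes at this point, so only $c_a$ and $c_*$ are nonzero. By (4.1),
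$$\hat\tau_a/\tau_a^2=\hat\tau_*/\tau_*^2.$$
By (3.1), these two numbers are $1-\nu/4$ and $1-3\nu/4$. This contradicts $\nu\neq0$.

So $u=0$, and $V_0=\zeta\mathfrak g_1$. ∎

We also need a statement for the two ends of the chain. Let $\mathcal L_\infty$ be the completion of $\mathcal L$ at $\infty$.

**Proposition 4.3.** *Let $\mathfrak a\subset\mathcal L_\infty$ be a $\mathbb C[z]$-subalgebra which is isomorphic to $\mathfrak g[z]$ and spans $\mathcal L_\infty$ over $\mathbb C((z^{-1}))$. Suppose that $\mathfrak a$ contains an element with leading term $\zeta\Lambda$.*

*Then every nonzero $X\in z\mathfrak a$ with values in $\mathfrak t^\perp$ has a pole of order at least 2 in $\zeta$ at $\infty$.*

*Proof.* Grade the loop algebra by the affine root lattice. Thus $\zeta e_i$ has degree $\alpha_i$, and $z$ has degree $\delta=\sum n_i\alpha_i$. The degrees occurring in $\zeta^k\mathfrak g_k$ are sums $\sum k_i\alpha_i$ with $\sum k_i=k$, in which the $k_i$ are all nonnegative or all nonpositive.

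Identify $\mathcal L_\infty$ with $\mathfrak g((z^{-1}))$ in the usual way. Then $\mathfrak a$ is a conjugate of $\mathfrak g[z]$. We use the Birkhoff decomposition [P-S],
$$G((z^{-1}))=\bigcup_w I\,w\,G[z].$$
Here $w$ runs over the extended affine Weyl group. The Iwahori subgroup $I$ preserves $\operatorname{ord}_\infty$ and acts on leading terms through $\exp\mathfrak h$.

It follows that there is an integer-valued linear form $\ell$ on the affine root lattice, with $\ell(\delta)=1$, which has the following property. Leading terms of elements of $\mathfrak a$ involve only degrees with $\ell\ge0$. Those of elements of $z\mathfrak a$ then involve only degrees with $\ell\geq1$.

The element with leading term $\zeta\Lambda$ shows that $\ell(\alpha_i)\ge0$ for all $i$. Since $\sum n_i\ell(\alpha_i)=1$, the form $\ell$ equals 1 on one $\alpha_a$ and vanishes on the other $\alpha_i$.

So the leading term of $X$ is $\zeta^ky$ with $k\ge1$, and $k=1$ forces $y\in\mathbb Ce_a$. The latter is impossible, because $\langle y,\Lambda'\rangle=0$. ∎

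## 5. The degeneration

Let $I_2,I_5,I_6,I_8,I_9,I_{12}$ be basic invariants of $W$. Fixing general values of the first five defines a curve $C_0\subset\mathfrak t$. We map it to the affine line by $z=I_{12}$.

The discriminant of $W$ is monic of degree 6 in $I_{12}$. Hence $C_0$ is a smooth connected $W$-cover with six branch points $a_1,\dots,a_6$, which we may translate so that they are nonzero. Its local monodromies are reflections $r_1,\dots,r_6$. Their product is a Coxeter element $c$, as one sees by scaling the five constants to zero.

Let $\widetilde W\subset N$ be the Tits group, a finite group mapping onto $W$. We make three choices.

* Lift the $r_i$ to $\dot r_i\in\widetilde W$, and put $\sigma=\dot r_1\cdots\dot r_6$.
* Choose a lift $\dot s\in\widetilde W$ of the reflection in an admissible root.
* Choose a conjugate $(r_i')$ of the tuple $(r_i)$ with product $c^{-1}$, and lifts $\dot r_i'$ with product $\sigma^{-1}$.

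Take $2g+12$ branch points depending on a small parameter $t$, arranged in the following clusters:

* six points tending to $a_1,\dots,a_6$;
* for each $k=1,\dots,g$, two points of the form $t^{-k}(1+O(t))$;
* six points at which $t^{-g-1}/z$ tends to $a_1,\dots,a_6$.

We take them to be Laurent polynomials in $t$ that are algebraically independent over $\overline{\mathbb Q}$. Going through the clusters in order, prescribe the monodromy
$$(\dot r_1,\dots,\dot r_6;\ \dot s,\dot s^{-1};\ \dots;\ \dot s,\dot s^{-1};\ \dot r_1',\dots,\dot r_6').$$

We obtain a $\widetilde W$-cover $\widetilde C$ of the projective line over $\Bbbk=\overline{\mathbb C((t))}$. Its quotient $C$ is a connected $W$-cover. It is a geometric generic point of the Hurwitz space. The limits of $C$ at the first and last scales are copies of $C_0$.

**Proposition 5.1.** *A pair over $\Bbbk$ with cameral cover $C$ has no strict obstruction.*

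*Proof.* Suppose that $(E,\mathfrak c)$ has a strict obstruction $\xi$.

*Step 1. A rational frame.* By Tsen's theorem, tori over $\Bbbk(z)$ have trivial $H^1$ [S]. So the generic $N$-torsor of the pair is determined by its $W$-torsor, and it is induced from $\widetilde C$.

Thus rational sections of $\operatorname{ad}E$ are equivariant rational maps $\widetilde C\to\mathfrak g$. Those of $\mathfrak c$ are the maps with values in $\mathfrak t$. Differentiation of maps gives a rational connection $\nabla$ that preserves $\mathfrak c$.

There is a finite set $\Sigma\subset\mathbb P^1$ outside which the regular sections are exactly the regular maps. We include in $\Sigma$ the branch points, $0$ and $\infty$.

*Step 2. The chain.* Replace $t$ by a sufficiently divisible root. Then all the data are defined over $\mathbb C((t))$, and so are the preimages of the points of $\Sigma$ on the $\zeta$-line, where $\zeta^{12}=z$.

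Consider the regular model of the $\zeta$-line whose special fibre is a chain $Z_0,\dots,Z_n$, with coordinate $\zeta_j=t^j\zeta$ on $Z_j$. The first cluster specializes to $Z_0$ and the last to $Z_n$. Each of the $g$ middle clusters specializes to the points $\zeta_j^{12}=1$ of some $Z_j$. Rational points do not specialize to nodes, so $\Sigma$ avoids the nodes.

On the $\zeta$-line, the monodromy of $\widetilde C$ around a vanishing cycle is $\sigma^{12}=1$. By Abhyankar's lemma and purity, the pulled-back cover extends to an étale cover away from the closures of the branch points.

The monodromy around a colliding pair is $\dot s\dot s^{-1}=1$. Hence this étale cover is trivial over the middle components and at all the nodes. We choose a sheet on which equivariance reads $X(\omega\zeta)=\sigma X(\zeta)$.

Write $\xi=X\,d\zeta/\zeta$. Multiply $X$ by the power of $t$ that makes it regular and nonzero along $Z_j$, and let $X_j$ be the reduction. It has values in $\mathfrak t^\perp$, and $X_j\in\mathcal L$ for $0<j<n$. Put
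$$k_j^-=\operatorname{ord}_0X_j\quad(j>0),\qquad k_j^+=-\operatorname{ord}_\infty X_j\quad(j<n).$$
These are the exponents of $\zeta_j$ in the leading terms at the nodes.

*Step 3. The nodes.* At $Z_j\cap Z_{j+1}$ we have
$$X\in\mathfrak g\otimes\mathbb C[[\zeta_j^{-1},\zeta_{j+1}]][1/t].$$
Expand $X=\sum_{k\in\mathbb Z}y_k(t)\zeta^k$.

The number $k_j^+$ is the largest $k$ that minimizes $\operatorname{ord}_ty_k-jk$. The number $k_{j+1}^-$ is the smallest $k$ that minimizes $\operatorname{ord}_ty_k-(j+1)k$. Therefore
$$k_j^+\le k_{j+1}^-,\quad\text{and in case of equality the leading coefficients agree.} \tag{5.1}$$

*Step 4. The components.* Put $z_j=\zeta_j^{12}$ and $R=\mathbb C[[t]]$. Consider the regular surfaces
$$\operatorname{Spec}R[z_0],\qquad \operatorname{Spec}R[z_j^{\pm1}]\quad(0<j<n),\qquad \operatorname{Spec}R[z_n^{-1}].$$

On each of them, let $\mathcal A$ be the sheaf of those sections of $\operatorname{ad}E$ which, as maps from $\widetilde C$, are regular at the generic point of the special fibre. This sheaf is reflexive, hence locally free. Its Killing form is nondegenerate in codimension one, hence everywhere. So $\mathcal A$ is a bundle of Lie algebras of type $E_6$. The normalized $\xi$ extends to an $\mathcal A$-valued relative 1-form.

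By (1.1), a regular equivariant $\mathfrak t$-valued function on the normalization of the surface in $C$ is a section of $\mathcal A$ in codimension one. It is therefore a section of $\mathcal A$.

Let $0<j<n$. The reduction of $\mathcal A$ gives lattices at the points of $\mathbb C^*\subset Z_j$, and $X_j$ lies in them. Away from the colliding pairs, these lattices contain $\mathfrak t$.

At a colliding pair, the cover $C$ is locally induced from
$$y^2=(z_j-p)(z_j-p'),\qquad p,p'\equiv1 \pmod t.$$
The deck transformation is the reflection in an admissible root $\beta$. So $\ker\beta$ and $y\beta^\vee$ give sections of $\mathcal A$. On our sheet, $y$ reduces to $\pm(z_j-1)$. Thus the hypotheses of Lemma 2.2 hold.

We check that $X_j$ is strict. Near $z_j=1$, choose a regular relative connection $\nabla_0$ on $\mathcal A$. The pairing of the normalized $\xi$ with $\nabla-\nabla_0$ is regular on the generic fibre, by strictness. It is also regular at the generic point of the special fibre. Hence it is regular throughout the neighbourhood, and so is its reduction.

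By Lemma 2.2, we may therefore treat $X_j$ as a strict element of some $M_u$. This changes neither $k_j^\pm$ nor the property of a leading coefficient being special.

Now let $j=0$. The reduction of $\mathcal A$ is a bundle of Lie algebras on the affine line, so it is trivial. Its algebra of sections $\mathfrak a$ contains the inclusion $C_0\subset\mathfrak t$, since this equivariant function lifts to the total space.

The invariant $I_{12}$ of this section is $z$ plus a constant. So its leading term at $\infty$ is a nonzero multiple of $\zeta\Lambda$. Also $X_0\in z\mathfrak a$, because $dz=12z\,d\zeta/\zeta$. Proposition 4.3 applies, and by symmetry it applies at the other end. We obtain
$$k_0^+\ge2,\qquad k_n^-\le-2. \tag{5.2}$$

*Step 5. The contradiction.* Let $j$ be the least index with $k_j^+\le0$. By (5.1) and (5.2), it exists and $0<j<n$. Moreover,
$$k_i^-\ge k_{i-1}^+\ge1\qquad\text{for }1\le i\le j. \tag{5.3}$$
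So $X_j$ lies in some $V_u$, and $X_j^\infty=0$. By Proposition 4.2(i), $k_j^-=1$ and the leading coefficient of $X_j$ at $0$ is special.

Suppose that $k_i^-=1$ with special leading coefficient, for some $1<i\le j$. By (5.1) and (5.3), $k_{i-1}^+=1$ with the same coefficient, and $X_{i-1}$ lies in some $V_u$. By Proposition 4.2(ii), $k_{i-1}^-=1$, again with special leading coefficient.

Descending in this way, we reach $k_1^-=1$. This contradicts $k_1^-\ge k_0^+\ge2$. ∎

## 6. Main results

**Theorem 6.1.** *Let $g\ge0$. Let $C\to\mathbb P^1$ be a general connected complex $W(E_6)$-cover with $2g+12$ branch points and reflections as local monodromies. Then for every pair $(E,\mathfrak c)$ with cameral cover $C$, the Petri map*
$$H^0(\operatorname{ad}E\otimes K)\to H^0(\mathfrak c^\vee\otimes K)$$
*is injective. Equivalently, $\Phi:P\to\mathrm{Bun}_G(\mathbb P^1)$ is smooth for every component $P$.*

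*In particular, each nonempty $P_\lambda$ is smooth of pure codimension $d(\lambda)$, and $P_\lambda$ is empty if $d(\lambda)>g$. The closure of $P_\lambda$ is the preimage of the closure of the stratum $\lambda$.*

*Proof.* Only finitely many $\lambda$ occur for a given $b$. Indeed, the line bundle summands of $\mathfrak c$ have degree at least $-b/2$. If $\alpha(\lambda)>b/2$ for a simple root $\alpha$, then $\mathfrak c$ lies in the corresponding maximal parabolic subbundle of $\operatorname{ad}E$. This contradicts the connectedness of $C$.

For each $\lambda$, the subbundles $\mathfrak c$ vary in a scheme of finite type over $\overline{\mathbb Q}$. Hence the covers that admit an obstructed pair form a constructible subset of the Hurwitz space, defined over $\overline{\mathbb Q}$.

By Propositions 1.2 and 5.1, this subset misses the generic point. The Hurwitz space is irreducible, so the subset misses a dense open set.

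The remaining assertions follow because the stratum $\lambda$ of $\mathrm{Bun}_G(\mathbb P^1)$ is smooth of codimension $h^1(\operatorname{ad}E)=d(\lambda)$. ∎

We turn to the classes. For $\lambda$ in the coroot lattice, let $w_\lambda$ be the shortest element of the double coset $Wt_\lambda W$ in the affine Weyl group. Its length is $d(\lambda)$. Put
$$N_\lambda=\sum n_{i_1}n_{i_2}\cdots n_{i_{d(\lambda)}},$$
the sum being over all reduced words $s_{i_1}\cdots s_{i_{d(\lambda)}}$ of $w_\lambda$.

**Theorem 6.2.** *Let $C$ be general, and let $P$ be a component whose bundles are topologically trivial. Let $\theta$ be the class of the divisor of nontrivial bundles. For dominant $\lambda$ in the coroot lattice,*
$$[\overline{P_\lambda}]=N_\lambda\,\frac{\theta^{d(\lambda)}}{d(\lambda)!}\qquad\text{in }H^*(P,\mathbb Q).$$
*The locus $P_\lambda$ is nonempty if and only if $d(\lambda)\le g$.*

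*Proof.* By [A-B], the rational cohomology of this component of $\mathrm{Bun}_G(\mathbb P^1)$ is freely generated by the Künneth components $A_k$ and $F_k$ of the characteristic classes $I_k$. Their degrees are $2k$ and $2k-2$.

The quotient by the $A_k$ is the cohomology of the affine Grassmannian. In it the $F_k$ are primitive, and the closure of the stratum $\lambda$ has the Schubert class of $w_\lambda$. We normalize $F_2$ to be the class of the Schubert divisor.

On $P\times C$, the universal bundle has a tautological Borel reduction [D-G]. Write the first Chern class of the associated $T$-bundle as $x+\gamma+y$, where the three terms have degrees $0$, $1$, $2$ along $C$. The class $x\in H^2(P)\otimes\mathfrak t$ is $W$-invariant, because $C$ is connected. So $x=0$.

It follows that $\Phi^*A_k=0$ for all $k$, and that $\Phi^*F_k=0$ for $k>2$.

The class $\theta=\Phi^*F_2$ is a nonzero multiple of $\int_C\langle\gamma,\gamma\rangle$. Up to a nonzero factor, this is the pullback of a polarization under the map from $P$ to the variety of $T$-bundles on $C$. That map has injective differential, by (1.1). Hence $\theta^k\ne0$ for $k\le g$.

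Let $h$ be the homology class of the Schubert curve. Since the $F_k$ are primitive, $\Phi^*$ is evaluation on the Pontryagin exponential $\exp(\theta h)$.

By the homology Chevalley rule [L-S], multiplication by $h$ sends the Schubert class of $w$ to the sum of $n_i$ times that of $s_iw$. The sum is over those $i$ for which $s_iw$ is a longer minimal coset representative. So the Schubert class of $w_\lambda$ takes the value $N_\lambda$ on $h^{d(\lambda)}$.

By Theorem 6.1, the pullback of this class is $[\overline{P_\lambda}]$. It is nonzero when $d(\lambda)\le g$. ∎

**Example 6.3.** In the situation of Theorem 6.2, let $V$ be the associated bundle of rank 27. Then $V(-1)=f_*L$, where $L$ is a line bundle of Euler characteristic zero on Kanev's curve $S$. In Bourbaki's numbering, the first two proper strata are as follows.

| $\lambda$ | $V$ | $h^0(L)$ | codimension | class |
|---|---|---|---|---|
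| $\varpi_2$ | $\mathcal O(1)^6\oplus\mathcal O^{15}\oplus\mathcal O(-1)^6$ | 6 | 1 | $\theta$ |
| $\varpi_1+\varpi_6$ | $\mathcal O(2)\oplus\mathcal O(1)^8\oplus\mathcal O^9\oplus\mathcal O(-1)^8\oplus\mathcal O(-2)$ | 10 | 8 | $288\,\theta^8/8!$ |

In the second case $w_\lambda=s_0s_{0'}s_*s_{1'}s_{2'}s_*s_{0'}s_0$. It has two reduced words, each of weight 144. The classical Brill–Noether codimensions for these numbers of sections would be 36 and 100.

**Remark 6.4.** In type $A_{k-1}$ one can take $\tau_j=1+e^{2\pi ij/k}u$. These polynomials have distinct zeros, so the situation of Proposition 4.2(i) does not occur. The argument then recovers the known smoothness theorem without using strictness.

For $E_7$ and $E_8$ there are further coincidences among the zeros, and Proposition 4.2 does not carry over. These two cases remain open here.
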